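\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\ed}{\varepsilon\delta}

\begin{document}

\title[From transposed Poisson algebras to 3-Lie algebras]{Transposed Poisson algebras, alternating sums and 3-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bai, Bai, Guo and Wu that a derivation of a transposed Poisson algebra induces a transposed Poisson 3-Lie algebra. The Fundamental Identity is replaced by its alternating form, in which only one bracket of three terms has to be expanded. The proof starts from the axioms, needs no unit and is valid in every characteristic other than 2. The expansion does not depend on the map being a derivation. As by-products, it also yields the companion theorem on involutions and a counterexample to the conjectured extension to higher arities.
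\end{abstract}

\subjclass[2020]{17B63, 17A36, 17A40, 17A42}
\keywords{Transposed Poisson algebra, 3-Lie algebra, derivation, Fundamental Identity}

\maketitle
\tableofcontents

\section{Introduction}
The purpose of this paper is to simplify the passage from transposed Poisson algebras with a derivation to 3-Lie algebras. We begin with the two structures involved.

\begin{defi}\cite{BBGW}
A \textbf{transposed Poisson algebra} $(L,\cdot,[\;,\;])$ is a commutative associative algebra $(L,\cdot)$ with a Lie bracket such that
\begin{equation}\label{eq:TL}
2h[x,y]=[hx,y]+[x,hy],\quad\forall h,x,y\in L.
\end{equation}
\end{defi}

\begin{defi}\cite{Fi,BBGW}
A skew-symmetric trilinear bracket on a vector space $L$ makes it a \textbf{3-Lie algebra} if it obeys the \textbf{Fundamental Identity}
\begin{equation}\label{eq:FI}
[[x,y,z],u,v]=[[x,u,v],y,z]+[[y,u,v],z,x]+[[z,u,v],x,y]
\end{equation}
for all $x,y,z,u,v\in L$. A \textbf{transposed Poisson 3-Lie algebra} is a commutative associative algebra with a 3-Lie bracket such that
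\begin{equation}\label{eq:TL3}
3h[x,y,z]=[hx,y,z]+[x,hy,z]+[x,y,hz],\quad\forall h,x,y,z\in L.
\end{equation}
\end{defi}

Dzhumadil'daev~\cite{Dz} obtained 3-Lie algebras from Poisson algebras with a derivation $D$ by means of the bracket
\begin{equation}\label{eq:br}
[x,y,z]:=D(x)[y,z]+D(y)[z,x]+D(z)[x,y],
\end{equation}
under an extra hypothesis called strongness. Bai, Bai, Guo and Wu discovered that on a transposed Poisson algebra the same formula needs no extra hypothesis, and that it gives a transposed Poisson 3-Lie algebra~\cite[Theorem~4.5 and Proposition~4.7]{BBGW}. This is the theorem that we reprove.

The original proof expands each of the four double brackets in Eq.~\eqref{eq:FI} into twelve terms, rewrites them by an auxiliary identity for the cyclic sum of $D(x)D([y,z])$, and matches the two sides in eight groups. Abramov and Sovetnikov~\cite{AS} carried this computation over to superalgebras. Huang, Chen, Chen and Ding~\cite{HCCD} established an $n$-ary form of the auxiliary identity and extended the theorem to transposed Poisson $n$-Lie algebras satisfying a strongness condition, which is automatic for $n=2$. Our proof needs neither the auxiliary identity nor the forty-eight terms.

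First, in Section~\ref{sec:id}, we prove the two known ingredients. One is a list of four identities from~\cite{BBGW} (Lemma~\ref{lem:id}). The other is an observation made by Gran, Nilsson and Petersson~\cite{GNP} in their work on M2-branes: Eq.~\eqref{eq:FI} holds once $[[a,b,c],d,e]$ vanishes on alternating $a,b,c,d$ (Lemma~\ref{lem:FI}).

The new step, in Section~\ref{sec:3lie}, is to combine them. Under alternation the inner bracket may be replaced by the single product $w=D(a)[b,c]$, and the three terms of $[w,d,e]$ reduce to $D(w)[d,e]+w[D(d),e]$ (Proposition~\ref{pro:key}). For a derivation this equals $D(w[d,e])-w[d,D(e)]$, and one of the four identities disposes of both summands. This proves the theorem (Theorem~\ref{thm:main}).

Finally, Section~\ref{sec:more}, on which the proof does not depend, applies the same reduction to two other linear maps. An involution gives~\cite[Theorem~4.10]{BBGW} (Theorem~\ref{thm:inv}). A differential operator of order two shows that~\cite[Conjecture~4.9]{BBGW} fails for $n=3$ (Proposition~\ref{pro:cex}).

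\smallskip
\noindent\textbf{Notations.}
We work over a field $K$ of characteristic different from 2, and algebras need not have a unit. The symbol $\cyc$ denotes the sum over the three cyclic permutations of $x,y,z$. Statements of~\cite{BBGW} are numbered as in its arXiv version of May 2020.

\section{Identities for binary and ternary brackets}\label{sec:id}
This section contains all the preparation for the theorem.

\subsection{Four identities in transposed Poisson algebras}
The following identities come from~\cite[Theorem~2.5]{BBGW}, the last one in the form used in~\cite[Section~2]{HCCD}. For the first three we condense the original arguments.

\begin{lem}\label{lem:id}
Let $(L,\cdot,[\;,\;])$ be a transposed Poisson algebra and $h,x,y,z\in L$. Then
\begin{gather}
\cyc x[y,z]=0,\label{eq:i1}\\
\cyc [h[x,y],z]=0,\label{eq:i2}\\
\cyc [x,y][z,h]=0,\label{eq:i3}\\
x\big([hy,z]-h[y,z]\big)=y\big([hx,z]-h[x,z]\big).\label{eq:i4}
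\end{gather}
\end{lem}

\begin{proof}
Eq.~\eqref{eq:i1} is the cyclic sum of $2x[y,z]=[xy,z]-[zx,y]$, divided by 2.

Next we have
\[
2\cyc[h[x,y],z]=\cyc\big([[hz,x],y]+[[y,hz],x]\big)=-\cyc[[x,y],hz]=\cyc[h[x,y],z].
\]
The first step applies Eq.~\eqref{eq:TL} to the inner bracket and relabels cyclically. The second is the Jacobi identity. The third applies Eq.~\eqref{eq:TL} to $\cyc 2h[[x,y],z]=0$. This gives Eq.~\eqref{eq:i2}.

Summing $2[x,y][z,h]=[z[x,y],h]-[h[x,y],z]$ cyclically, we obtain Eq.~\eqref{eq:i3} from Eqs.~\eqref{eq:i1} and~\eqref{eq:i2}.

Finally put $T(y,z)=[hy,z]-h[y,z]$. Eq.~\eqref{eq:TL} says that $T(y,z)=T(z,y)$. Eq.~\eqref{eq:i1} for $x,y,hz$, minus $h$ times Eq.~\eqref{eq:i1} for $x,y,z$, says that $xT(z,y)=yT(z,x)$. Together these give Eq.~\eqref{eq:i4}.
\end{proof}

\subsection{The alternating form of the Fundamental Identity}
For a skew-symmetric trilinear bracket on a vector space, set
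\[
S(a,b,c,d;e):=[[a,b,c],d,e]-[[a,b,d],c,e]+[[a,c,d],b,e]-[[b,c,d],a,e].
\]

\begin{lem}\label{lem:FI}{\rm\cite[Section~2]{GNP}}
If $S$ vanishes identically, then Eq.~\eqref{eq:FI} holds.
\end{lem}

\begin{proof}
Put $B=\cyc\big([[x,y,u],z,v]-[[x,y,v],z,u]\big)$. By skew-symmetry,
\begin{align*}
S(x,y,z,u;v)-S(x,y,z,v;u)&=2[[x,y,z],u,v]-B,\\
\cyc S(x,y,u,v;z)&=2\cyc[[x,u,v],y,z]-B.
\end{align*}
So both sides of Eq.~\eqref{eq:FI} equal $B/2$.
\end{proof}

\section{From transposed Poisson algebras with derivations to 3-Lie algebras}\label{sec:3lie}
We now compute $S$ for the bracket in Eq.~\eqref{eq:br}, which is skew-symmetric for any linear map $D$.

For an expression $F$ in $a,b,c,d,e$, let $\Alt F$ be its signed sum over the permutations of $a,b,c,d$, and write $F\equiv G$ if $\Alt F=\Alt G$. Exchanging two of these four letters changes the sign of $\Alt F$. Summing by cosets shows that $F\equiv0$ if $F$ is symmetric in two of them, or if its cyclic sum over three of them vanishes identically. The same bookkeeping is often done with anticommuting variables, as in~\cite{AI}.

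\begin{pro}\label{pro:key}
Let $(L,\cdot,[\;,\;])$ be a transposed Poisson algebra and $D:L\to L$ a linear map. Write $w$ for the expression $D(a)[b,c]$. Then the bracket in Eq.~\eqref{eq:br} satisfies
\begin{equation}\label{eq:key}
2S(a,b,c,d;e)=\Alt\big(D(w)[d,e]+w[D(d),e]\big),\quad\forall a,b,c,d,e\in L.
\end{equation}
\end{pro}

\begin{proof}
The signed sum of $w$ over the permutations of $a,b,c$ is $2[a,b,c]$. Hence $2S(a,b,c,d;e)=\Alt\,[w,d,e]$, where
\[
[w,d,e]=D(w)[d,e]-D(d)[w,e]+D(e)[w,d].
\]
The cyclic sum of the last term over $b,c,d$ vanishes by Eq.~\eqref{eq:i2}. By Eq.~\eqref{eq:i4} with $h=[b,c]$, the expression $D(d)\big([w,e]-[b,c][D(a),e]\big)$ is symmetric in $a$ and $d$. So the middle term is
\[
-D(d)[w,e]\equiv-D(d)[b,c][D(a),e]\equiv D(a)[b,c][D(d),e]=w[D(d),e].\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}{\rm\cite{BBGW}}
Let $(L,\cdot,[\;,\;])$ be a transposed Poisson algebra and $D$ a derivation of both operations. Then Eq.~\eqref{eq:br} defines a 3-Lie bracket, and $(L,\cdot,[\;,\;,\;])$ is a transposed Poisson 3-Lie algebra.
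\end{thm}

\begin{proof}
Since $D$ is a derivation of both operations,
\[
D(w)[d,e]+w[D(d),e]=D\big(D(a)[b,c][d,e]\big)-D(a)[b,c][d,D(e)].
\]
By Eq.~\eqref{eq:i3}, each term on the right has cyclic sum zero over $b,c,d$. Thus $S=0$ by Proposition~\ref{pro:key}, and Lemma~\ref{lem:FI} gives Eq.~\eqref{eq:FI}.

By Eqs.~\eqref{eq:br} and~\eqref{eq:TL}, the right-hand side of Eq.~\eqref{eq:TL3} is
\begin{equation}\label{eq:comp}
\cyc\Big(D(hx)[y,z]+D(x)\big([hy,z]+[y,hz]\big)\Big)=\cyc\big(D(hx)+2hD(x)\big)[y,z].
\end{equation}
This equals $3h[x,y,z]+D(h)\cyc x[y,z]$, and the last sum vanishes by Eq.~\eqref{eq:i1}.
\end{proof}

\section{Involutions and higher arities}\label{sec:more}
Eqs.~\eqref{eq:key} and~\eqref{eq:comp} hold for every linear map. This section gives two further uses of them.

\subsection{3-Lie algebras from involutions}
The next result was originally proved by a separate computation with ten groups of terms.

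\begin{thm}\label{thm:inv}{\rm\cite[Theorem~4.10]{BBGW}}
Let $(L,\cdot,[\;,\;])$ be a transposed Poisson algebra and $f:L\to L$ a linear map such that
\[
f^2=\mathrm{id},\quad f(xy)=f(x)f(y),\quad f([x,y])=-[f(x),f(y)],\quad\forall x,y\in L.
\]
Then $[x,y,z]:=\cyc f(x)[y,z]$ is a 3-Lie bracket.
\end{thm}

\begin{proof}
For $D=f$, the expression alternated in Eq.~\eqref{eq:key} is
\[
F=-[f(b),f(c)]\,a[d,e]+[b,c]\,f(a)[f(d),e].
\]
Eq.~\eqref{eq:i1} gives $x[y,e]-y[x,e]=-e[x,y]$. Hence, subtracting from $F$ its image under the exchange of $a$ and $d$, we get
\[
2F\equiv e[f(b),f(c)][a,d]-e[b,c][f(a),f(d)].
\]
The even permutation $(a\,b)(c\,d)$ takes the first product to the second. So $F\equiv0$, and Lemma~\ref{lem:FI} applies.
\end{proof}

\subsection{A counterexample in the next arity}
Conjecture~4.9 of~\cite{BBGW} asks for the analog of Theorem~\ref{thm:main} in every arity $n$. We read it with the signs needed for skew-symmetry, as in~\cite[Conjecture~1.1]{HCCD}. For $n=3$ it predicts that, if $D$ is a derivation of both operations of a transposed Poisson 3-Lie algebra, then
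\begin{equation}\label{eq:mu}
\mu(a,b,c,d):=D(a)[b,c,d]-D(b)[a,c,d]+D(c)[a,b,d]-D(d)[a,b,c]
\end{equation}
is a 4-Lie bracket. That is, every map $\mu(a,b,c,-)$ should be a derivation of $\mu$. This is true under the strongness condition of~\cite{HCCD}, which Mashurov~\cite{Ma} showed is not automatic. Without that condition the conclusion itself can fail.

\begin{pro}\label{pro:cex}
There is a unital transposed Poisson 3-Lie algebra with a derivation $D$ of both operations for which Eq.~\eqref{eq:mu} is not a 4-Lie bracket.
\end{pro}

\begin{proof}
Let $R=K[X,Y,Z,\varepsilon,\delta]/(\varepsilon^2,\delta^2)$, and write $g'=\partial_Xg$ and $\dot g=\partial_Yg$. The Lie bracket $[g,h]=gh'-g'h$ on $R$ satisfies Eq.~\eqref{eq:TL}. Put
\[
p=\varepsilon+X\delta,\quad q=\varepsilon+3X\delta,\quad \varphi(g)=p\dot g+qg'',\quad [x,y,z]=\cyc\varphi(x)[y,z].
\]
Since $\ed p=\ed q=0$, the map $\varphi$ and the ternary bracket vanish when an argument lies in $\ed R$. So both descend to $L=R/I$, where $I=X\ed R$.

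We first check that $L$ is a transposed Poisson 3-Lie algebra. We have
\[
\varphi(hx)=h\varphi(x)+\varphi(h)x+2qh'x',\qquad \cyc x[y,z]=\cyc x'[y,z]=0,
\]
so Eq.~\eqref{eq:comp} for $\varphi$ gives Eq.~\eqref{eq:TL3}. In Eq.~\eqref{eq:key} for $\varphi$, we may replace $[b,c]$ by $2bc'$. Thus in $R$,
\[
S=\Alt(F+G),\qquad F=\varphi\big(\varphi(a)bc'\big)[d,e],\qquad G=\varphi(a)bc'[\varphi(d),e].
\]
Now $p^2,pq,q^2\in I$, while $pp'=qp'=\ed$ and $pq'=qq'=3\ed$. Expanding in $R$ and then reducing modulo $I$, we find
\[
F=\ed\,(2\dot abc'+6a''bc')'(de'-d'e),\qquad G=-\ed\,(\dot a+a'')bc'(\dot d+3d'')e.
\]
Alternation kills every monomial in which two of $a,b,c,d$ carry the same derivative, including the derivative of order zero. With $m=\ed\,\dot abc'd''e$, this leaves
\[
F\equiv-2\ed\,\dot abc''d'e\equiv2m,\qquad G\equiv-\ed\,(3\dot abc'd''+a''bc'\dot d)e\equiv-2m.
\]
Hence $S=0$ on $L$, and Lemma~\ref{lem:FI} gives Eq.~\eqref{eq:FI}.

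The map $D=\partial_Z$ preserves $I$ and commutes with $\partial_X$ and $\varphi$, so it is a derivation of both operations of $L$. Since $\varphi$ kills $1$, $X$, $Z$ and $XZ$, we have $[1,X,h]=\varphi(h)$ and
\[
\mu(1,X,Z,h)=\varphi(h),\qquad \mu(1,X,XZ,h)=X\varphi(h),\quad\forall h\in L.
\]
If $\mu$ were a 4-Lie bracket, the first equation would make $\varphi$ a derivation of $\mu$. Applying it to the second would give $\varphi(X\varphi(h))=X\varphi^2(h)$. For $h=Y$, the right-hand side is $X\varphi(p)=0$, whereas the left-hand side is $\varphi(Xp)=2\ed$, which is nonzero in $L$.
\end{proof}

\end{document}
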